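\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{{$\square$}\medskip}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\cO{{\cal O}}
\def\zh{\ZZ[\frac12]}
\def\bw#1{BW_{2^{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\centerline{\Large\bf The lower group of a Barnes-Wall lattice}
\centerline{\Large\bf and lattices of almost linear Hermite invariant}

\vskip 1cm
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Barnes-Wall lattice of rank $n=2^d$ has Hermite invariant $\sqrt{n/2}$
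and admits the absolutely irreducible extraspecial group $R\cong 2^{1+2d}_+$.
We construct an explicit $R$-invariant overlattice with the same minimum and
with Hermite invariant at least $n\,2^{-O(\sqrt d)}$. So this symmetry is
compatible with the exponent $1$ of the densest lattices. The overlattice
also admits a Singer cycle, and we prove that the largest Hermite invariant
for the group $R{:}(2^d-1)$ is $n\,2^{-\Theta(\sqrt d)}$. For the same group,
we determine which pairs of exponents can be reached by a lattice and its
dual. We also show that the Barnes-Wall lattice is optimal, up to a factor
$2$, among lattices which admit its diagonal group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n=2^d$, $d\ge 3$. The Barnes-Wall lattice $B=\bw d$ \cite{BW} is
governed by its lower group $R\cong 2^{1+2d}_+$, which acts absolutely
irreducibly. Griess used $R$ to characterize $B$ \cite{bwy} and to analyze
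the fixed point sublattices of involutions \cite{inv}, and then built further
lattices of fairly high minimum from these \cite{cousins}. We ask how dense
a lattice with this symmetry can be.

Density is measured by the Hermite invariant $\gamma(L)=\mu(L)/\det(L)^{1/n}$,
where $\mu(L)$ is the minimum norm. The largest value of $\gamma$ in rank $n$
has order $n$, whereas $\gamma(B)=\sqrt{n/2}$; see \cite{CS}. Hu and Nebe
\cite{HN} found $R$-invariant overlattices of $B$ with the same minimum.
These gain a bounded factor in $\gamma$. The bounds for the Mordell-Weil
lattices of Elkies \cite{El}, which also admit large extraspecial $2$-groups,
have order $\sqrt n$ too. We know of no published family of $R$-invariant
lattices with an exponent above $\frac12$. We shall see that the best
exponent is $1$.

To state the results, identify the coordinate set of $B$ with the field $F$
of order $n$, and let $H:=R{:}S$, where $S\cong F^\times$ is a Singer cycle
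(\ref{groups}). Let $\omega$ be the mean absolute value of a sum of $d$
independent random signs. Then $\sqrt{d/3}\le\omega\le\sqrt d$ (\ref{walk}).

\begin{thm}\label{main1}
The lattice $\Lambda$ of \ref{lambda} contains $B$, is invariant under $H$
and under $Aut(F)$, and satisfies
$$\mu(\Lambda)=\mu(B),\qquad \gamma(\Lambda)\ge n\,2^{-2-5\omega/2}.$$
\end{thm}

For the group $H$, a loss of this size cannot be avoided.

\begin{thm}\label{main2}
Every $H$-invariant lattice $L$ of rank $n$ satisfies

(i) $\gamma(L)\le n\,2^{1-\omega/2}$;

(ii) $\gamma(L)\gamma(L^*)=\mu(L)\mu(L^*)\le 2n$.

\noindent Consequently, the largest Hermite invariant of an $H$-invariant
lattice is $n\,2^{-\Theta(\sqrt{\log n})}$.
\end{thm}

We may also pass to sublattices of $B$. A very small index suffices.

\begin{thm}\label{main3}
Let $c$ be an integer with $0\le c\le \frac d4-1$ and put
$h:=\frac d4-1-c$. The sublattice $L_c:=B\cap 2^c\Lambda$ is $H$-invariant,
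and
$$\mu(L_c)=4^c\mu(B),\qquad \mu(L_c)\mu(L_c^*)\ge \frac n2,$$
$$\log_2|B:L_c|\le \frac n4\,\min\{5\omega,\ d^3e^{-8h^2/d}\}.$$
In particular, taking $h=\sqrt{d\log d}+O(1)$, we get an $H$-invariant
sublattice of index $2^{o(n)}$ whose minimum is $n^{1/2-o(1)}$ times that
of $B$.
\end{thm}

\begin{coro}\label{region}
Let $\theta,\theta^*\ge0$. There is a sequence of $H$-invariant lattices $L$,
one for each $d$, with $\gamma(L)\ge n^{\theta-o(1)}$ and
$\gamma(L^*)\ge n^{\theta^*-o(1)}$ if and only if $\theta+\theta^*\le1$.
\end{coro}

The last result locates the symmetry which does force the exponent
$\frac12$. It is the diagonal group $\cal E$ of \cite{inv}, the group of
sign changes at the words of the Reed-Muller code $RM(2,d)$.

\begin{thm}\label{main4}
Every $\cal E$-invariant lattice $L$ of rank $n$ has
$\gamma(L)\le\sqrt{2n}=2\gamma(B)$.
\end{thm}

Several of our tools are known. We bound the minimum by applying the BCH
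bound at each power of $2$, as Barnes and Sloane do \cite{BS}. We use the
$2$-adic lifts of cyclic codes \cite{CaS}, as in the cyclic version of
Construction D in \cite{HN}. Translation invariance of extended cyclic codes
was treated in \cite{KLP}, and over $p$-adic rings in \cite{Abd}. Lemma
\ref{stick} is a form of Stickelberger's theorem at the prime $2$. The new
point is that the cost of imposing the sign changes in $R$ equals, up to a
constant factor, the fluctuation of a random walk of length $d$. This gives
both \ref{main1} and \ref{main2}(i).

We should say what is not proved. We obtain no density record. Craig's
lattices and the lattices from BCH codes reach the order $n/\log n$ with
other groups, and Craig's lattices admit an absolutely irreducible one; see
\cite[Chapter 8]{CS}. For large $d$, our lattices of exponent above
$\frac12$ are not similar to unimodular lattices, by \ref{main2}(ii).
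Finally, we do not know whether a bound like \ref{main2}(i) holds for $R$
alone.

\section{Notation and terminology}

\bigbreak
\halign{#\hfil&\quad#\hfil\cr
arc, pointed arc & \ref{arcs}\cr
$B$ & the Barnes-Wall lattice, scaled as in \ref{bwdef}\cr
$\chi_a$ & the function $x\mapsto(-1)^{Tr(ax)}$ on $F$\cr
$D$ & $\ZZ/d\ZZ$, represented by $0,1,\dots,d-1$\cr
$\delta_x$ & the characteristic function of $\{x\}$\cr
$\det(L)$ & the determinant of a Gram matrix of $L$\cr
$\EE$ & the average over all subsets of $D$\cr
$F$ & the field of order $n=2^d$\cr
$H$, $R$, $S$, $\cal E$ & \ref{groups}\cr
$K$, $W$, $t_e$ & \ref{teich}\cr
$L^*$ & the dual of the lattice $L$\cr
$L(Y)$, $M(Y)$ & \ref{lofy}, \ref{profile}\cr
$\cO$ & \ref{ring}\cr
$\Omega$ & the square lattice $\ZZ^F$\cr
profile, cyclic profile & \ref{profile}\cr
proper subset of $D$ & a subset other than $\emptyset$ and $D$\cr
$r^+$ & $\max\{r,0\}$\cr
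}
\bigbreak

{\bf Conventions.} Vectors are functions on $F$, and $(u,v)=\sum_x u(x)v(x)$
over any coefficient ring. The norm of $v$ is $(v,v)$. Products of vectors
are pointwise. Unless we say otherwise, a lattice has full rank in $\RR^F$.

\section{Preliminaries}

\subsection{Groups}

\begin{nota}\label{groups}
For $b\in F$, let $\tau_b$ be the translation $(\tau_bv)(x)=v(x+b)$. The
group $R$ is generated by the $\tau_b$ and the multiplications by the
$\chi_a$. The group $S$ consists of the maps $v(x)\mapsto v(sx)$, for
$s\in F^\times$. It normalizes $R$, and $H:=R{:}S$. The group $\cal E$
consists of the multiplications by $(-1)^q$, where $q:F\to\FF_2$ is a Boolean
function of degree at most $2$.
\end{nota}

\begin{lem}\label{scale}
An $R$-invariant lattice has a real multiple $L$ with $\zh L=\zh^F$.
\end{lem}
\pf
Since $\delta_x=\frac1n\sum_a\chi_a(x)\chi_a$ and the translations are
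transitive on $F$, the $\zh$-span of $R$ contains all matrix units. So, for
an invariant lattice $L$, we have $\zh L=I^F$ for a $\zh$-submodule $I$ of
$\RR$. Then $I$ is finitely generated and torsion free of rank $1$, hence
cyclic. Divide by a generator.
\eop

\subsection{A $2$-adic basis}

\begin{nota}\label{teich}
Let $K$ be the unramified extension of $\QQ_2$ of degree $d$ and $W$ its ring
of integers. Identify $W/2W$ with $F$. For $x\in F$, let $[x]\in W$ be the
Teichm\"uller lift, i.e., the lift which satisfies $[x]^n=[x]$. For $i\in D$
and $e\subseteq D$, define functions in $W^F$ by
$$t_i(x):=[x]^{2^i},\qquad t_e:=\prod_{i\in e}t_i .$$
Thus $t_i^2=t_{i+1}$, $t_\emptyset=1$ and $t_D=1-\delta_0$. We have
$t_e(x)=[x]^k$, where $k=\sum_{i\in e}2^i$ runs through $0,1,\dots,n-1$. The
Vandermonde determinant of the $[x]$ is a unit, so the $t_e$ form a $W$-basis
of $W^F$.
\end{nota}

\begin{lem}\label{carry}
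For $i\in D$ and $e\subseteq D$, we have $t_it_e=t_f$ for a set $f$ with
$|f\setminus e|\le1$.
\end{lem}
\pf
If $e=D$, take $f=\{i\}$. Otherwise, let $j$ be the first term of the
sequence $i,i+1,\dots$ which is outside $e$. Obtain $f$ from $e$ by removing
the terms before $j$ and adjoining $j$.
\eop

\subsection{Arcs}

\begin{de}\label{arcs}
An {\it arc} is a set of consecutive residues in $D$. We allow $\emptyset$
and $D$, so there are $d(d-1)+2\le d^2$ arcs. A {\it pointed arc} is the
union of an arc and a set with at most one element.

Given $e\subseteq D$, put $\xi_i:=-1$ if $i\in e$ and $\xi_i:=1$ otherwise.
Define
$$\xi(A):=\sum_{i\in A}\xi_i=|A|-2|e\cap A|,\qquad s:=\xi(D),\qquad
z:=\max_{A\ \rm an\ arc}\xi(A).$$
When $e$ is uniformly random, the $\xi_i$ are independent signs and
$\omega=\EE|s|$.
\end{de}

\begin{lem}\label{walk}
We have $\sqrt{d/3}\le\omega\le\sqrt d$, $\EE s^+=\frac12\omega$ and
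$\EE z\le\frac52\omega$.
\end{lem}
\pf
We have $\EE s^2=d$ and $\EE s^4\le3d^2$. The first statement follows from
$\omega^2\le\EE s^2\le\omega^{2/3}(\EE s^4)^{1/3}$. The second follows from
symmetry.

Put $s_k:=\xi_0+\dots+\xi_{k-1}$, for $0\le k\le d$. For an arc $A$, the sum
$\xi(A)$ has the form $s_b-s_a$ or $s-(s_b-s_a)$. Therefore
$$z\le\max_ks_k-\min_ks_k+s^+ .$$
For an integer $r\ge1$, the reflection principle gives
$$\Pr(\max_ks_k\ge r)=\Pr(s\ge r)+\Pr(s>r)\le\Pr(|s|\ge r).$$
Summing over $r$, we get $\EE\max_ks_k\le\omega$. The same bound holds for
$-\min_ks_k$.
\eop

\section{Profiles and invariant lattices}

\begin{de}\label{profile}
A {\it profile} is an integer valued function $Y$ on the subsets of $D$ such
that
$$Y(f)\ge Y(e)-|f\setminus e|\quad\hbox{for all }e,f\subseteq D.$$
It is {\it cyclic} if $Y(e+1)=Y(e)$ for all $e$, where $e+1$ is the translate
of $e$ in $D$. We put
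$$M(Y):=\bigoplus_{e\subseteq D}2^{-Y(e)}Wt_e\ \le K^F.$$
\end{de}

\begin{rem}\label{examples}
For $P\subseteq D$ and $c\in\ZZ$, the function $e\mapsto c-|e\cap P|$ is a
profile. The maximum of finitely many profiles is a profile.
\end{rem}

\begin{nota}\label{ring}
Let $\cO:=\bigoplus_e2^{|e|}Wt_e$. This is $M(Y)$ for the profile
$Y(e)=-|e|$. Note that $2^dW^F\le\cO\le W^F$.
\end{nota}

\begin{lem}\label{module}
$\cO$ is the $W$-algebra generated by the $2t_i$. For every profile $Y$,
$M(Y)$ is an $\cO$-module.
\end{lem}
\pf
By \ref{carry} and \ref{profile}, $2t_iM(Y)\le M(Y)$. This applies to $\cO$,
which contains $1$ and is spanned by products of the $2t_i$.
\eop

\begin{lem}\label{translate}
Let $b\in F$. Then $\tau_bt_i\in t_i+\cO$ for all $i$, and $\tau_b$ preserves
$M(Y)$ for every profile $Y$.
\end{lem}
\pf
We have $t_i(x+b)\equiv t_i(x)+t_i(b)$ modulo $2$. Square both sides $d$
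times. Since $t_i^n=t_i$, this gives
$$\tau_bt_i\equiv t_i+t_i(b)+\sum_{0<k<n}\binom nk t_i(b)^{n-k}\,t_i^k
\pmod{2^{d+1}W^F}.$$
Let $0<k<n$ and let $2^r$ be the largest power of $2$ dividing $k$. Then
$2^{d-r}$ divides $\binom nk=\frac nk\binom{n-1}{k-1}$. Also, $t_i^k=t_e$,
where $|e|$ is the number of nonzero binary digits of $k$, so that
$|e|\le d-r$. Thus each term of the sum lies in $\cO$. So do the constant
$t_i(b)$ and the error term. This proves the first statement.

Taking products, we get $\tau_bt_e\in\sum_{f\subseteq e}\cO t_f$. Since
$Y(f)\ge Y(e)$ for $f\subseteq e$, \ref{module} implies that
$2^{-Y(e)}\tau_bt_e\in M(Y)$.
\eop

\begin{lem}\label{stick}
$\cO=\bigoplus_{a\in F}W\chi_a$. In particular,
$(\chi_a,t_e)\in2^{d-|e|}W$ for all $a$ and $e$.
\end{lem}
\pf
By \ref{translate}, $\tau_b$ is an automorphism of the algebra $\cO$ which
fixes each generator $2t_i$ modulo $2\cO$. It is therefore trivial on
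$\cO/2\cO$, and the idempotents $\frac12(1\pm\tau_b)$ preserve $\cO$. Hence
$\cO$ is the sum of its intersections with the common eigenspaces $K\chi_a$
of the translations. As $\cO\le W^F$, we get $\cO\le\bigoplus_aW\chi_a$.

The $W$-module $W^F/\cO$ has length $\sum_e|e|=dn/2$. The Hadamard matrix
$(\chi_a(x))$ has determinant $\pm2^{dn/2}$. So the containment is an
equality. The last statement follows, since $2^{|e|}t_e\in\cO$ and
$(\chi_a,\chi_b)\in\{0,2^d\}$.
\eop

\begin{de}\label{lofy}
For a profile $Y$, define
$$L(Y):=\{v\in\ZZ[\tfrac12]^F\mid (v,t_e)\in2^{Y(e)}W\hbox{ for all }
e\subseteq D\}.$$
Since the $t_e$ form a basis of $W^F$, this lies between $2^{\max Y}\Omega$
and $2^{\min Y}\Omega$, so it is a lattice. Clearly, $L(Y+c)=2^cL(Y)$ and
$L(\max\{Y,Y'\})=L(Y)\cap L(Y')$.
\end{de}

\begin{prop}\label{invariant}
For every profile $Y$, the lattice $L(Y)$ is $H$-invariant. If $Y$ is cyclic,
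then $L(Y)$ is also invariant under $Aut(F)$, and
$\det(L(Y))^{1/n}=4^{\EE Y}$.
\end{prop}
\pf
The lattice $L(Y)$ consists of the $v\in\zh^F$ with $(v,M(Y))\le W$. So it is
invariant under any signed permutation matrix which preserves $M(Y)$.
Translations do so by \ref{translate}, and multiplications by the $\chi_a$ do
so by \ref{module} and \ref{stick}. An element of $S$ multiplies each $t_e$
by a root of unity. The substitution $x\mapsto x^2$ takes $t_e$ to $t_{e+1}$.
This proves the statements about invariance.

Let $Y$ be cyclic. The Frobenius automorphism of $K$, acting on the values of
functions, also takes $t_e$ to $t_{e+1}$, so it preserves $M(Y)$. Since $K$
is unramified, $W$ has $\ZZ_2$-bases $(w_j)$ and $(w_j')$ which are dual for
the trace form. The formula $m=\sum_jw_j'\,Tr(w_jm)$ shows that $M(Y)$ is the
$W$-span of $M_0:=M(Y)\cap\QQ_2^F$. Hence a $\ZZ_2$-basis of $M_0$ has
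determinant of valuation $-\sum_eY(e)$. The dual of $M_0$ is
$\ZZ_2\otimes L(Y)$. The determinant of a basis of $L(Y)$ is a unit in $\zh$,
so it equals $\pm2^{\sum_eY(e)}$.
\eop

\section{Overlattices and sublattices of $\bw d$}

The Barnes-Wall lattice belongs to this family. In the Appendix, we check
that $B=L(Y_B)$, where
$$Y_B(e):=\Big\lceil\frac{d-|e|}2\Big\rceil .$$
At this scale, $\mu(B)=n$.

\subsection{The overlattice}

\begin{de}\label{lambda}
Let $\Lambda:=L(Y_\Lambda)$, where
$$Y_\Lambda(e):=\max_{P}\Big(\Big\lceil\frac{|P|}2\Big\rceil-|e\cap P|\Big)$$
and $P$ ranges over the pointed arcs. By \ref{examples}, $Y_\Lambda$ is a
profile. It is cyclic.
\end{de}

\begin{lem}\label{compare}
We have $0\le Y_\Lambda\le Y_B$ and $Y_\Lambda\le1+\frac12z$. In particular,
$B\le\Lambda\le\Omega$.
\end{lem}
\pf
The choice $P=\emptyset$ gives $Y_\Lambda\ge0$. For any $P$,
$$\Big\lceil\frac{|P|}2\Big\rceil-|e\cap P|\le
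\Big\lceil\frac{|P\setminus e|}2\Big\rceil\le Y_B(e).$$
If $P$ is obtained from the arc $A$ by adjoining at most one element, the
left side is also at most $\frac12|A|+1-|e\cap A|=1+\frac12\xi(A)$.
\eop

\begin{prop}\label{minimum}
$\mu(\Lambda)=n$.
\end{prop}
\pf
Since $B\le\Lambda$, we need only the lower bound. Let $0\ne v\in\Lambda$.
Write $v=2^ju$, with $j\ge0$ and $u\in\Omega\setminus2\Omega$. Let $X$ be the
nonempty set of points where $u$ is odd. Then $(v,v)\ge4^j|X|$, so we may
assume that $\ell:=d-2j\ge1$.

Let $I:=\{0,\dots,\ell-1\}$. Its complement $A$ is an arc of size $2j$.
Suppose that $e\subseteq I$ and $e\ne I$. Take $i\in I\setminus e$. The
pointed arc $A\cup\{i\}$ has size $2j+1$ and avoids $e$, so
$Y_\Lambda(e)\ge j+1$. Therefore $(u,t_e)\in2W$. Reducing modulo $2$, we get
$$\sum_{x\in X}x^k=0\quad\hbox{in }F,\qquad\hbox{for }0\le k\le2^\ell-2,$$
where $0^0=1$. The matrix $(x^k)$, for $x\in X$ and $0\le k<|X|$, is
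nonsingular. It follows that $|X|\ge2^\ell$, whence $(v,v)\ge4^j2^\ell=n$.
\eop

By \ref{invariant}, \ref{compare} and \ref{walk},
$$\det(\Lambda)^{1/n}=4^{\EE Y_\Lambda}\le2^{2+\EE z}\le2^{2+5\omega/2}.$$
Together with \ref{minimum} and the invariance in \ref{invariant}, this
proves \ref{main1}.

\begin{rem}
Let $t$ be a noncentral involution in $R$. Its eigenlattices on $B$ are
similar to $\bw{d-1}$ \cite{bwy}. Its eigenlattices on $\Lambda$ have almost
linear Hermite invariant. Indeed, they are isometric, since $t$ is conjugate
to $-t$ in $R$, and their sum has index at most $2^{n/2}$ in $\Lambda$. So
each has Hermite invariant at least $\frac12\gamma(\Lambda)$.
\end{rem}

\subsection{Sublattices of small index}

\noindent{\bf Proof of \ref{main3}.\ \,}
We have $L_c=L(\max\{Y_B,Y_\Lambda+c\})$, which is $H$-invariant by
\ref{invariant}. From $2^cB\le L_c\le2^c\Lambda$, we get $\mu(L_c)=4^cn$ and
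$\mu(L_c^*)\ge4^{-c}\mu(B^*)$. Since $\mu(B^*)=\frac12$ (\ref{bwdef}), the
product of these minima is at least $\frac n2$.

By \ref{invariant}, $\log_2|B:L_c|=n\,\EE(Y_\Lambda+c-Y_B)^+$. We have
$Y_B\ge\frac14(d+s)$. So, by \ref{compare},
$$Y_\Lambda+c-Y_B\le\tfrac14(2z-s)-h .$$
Now,
$$2z-s=\max_{A\ \rm an\ arc}\big(\xi(A)-\xi(D\setminus A)\big).$$
This lies between $0$ and $d$, and its mean is at most $5\omega$, by
\ref{walk}. As $h\ge0$, the first bound on the index follows.

For each of the at most $d^2$ arcs, $\xi(A)-\xi(D\setminus A)$ is a sum of
$d$ independent signs. By Hoeffding's inequality, it exceeds $4h$ with
probability at most $e^{-8h^2/d}$. Thus $(Y_\Lambda+c-Y_B)^+$ is at most
$\frac d4$, and it is nonzero with probability at most $d^2e^{-8h^2/d}$. This
gives the second bound.
\eop

\section{Upper bounds}

\subsection{The group $H$}

We show that every $H$-invariant lattice is controlled by a profile.

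\begin{nota}\label{setup}
Let $L$ be an $H$-invariant lattice, scaled as in \ref{scale}. Then
$\zh L^*=\zh^F$ too. Put $M:=W\otimes L^*\le K^F$. It is $H$-invariant, so it
is an $\cO$-module, by \ref{stick}. A vector $v\in\zh^F$ lies in $L$ if and
only if $(v,M)\le W$.

The $t_e$ are eigenvectors for $S$. The proper subsets $e$ give distinct
nontrivial characters, and the fixed space is $Kt_\emptyset+Kt_D$. Since
$|S|$ is odd and its characters take values in $W$, $M$ is the sum of its
intersections with these eigenspaces. For proper $e$, define the integer
$y(e)$ by
$$M\cap Kt_e=2^{-y(e)}Wt_e .$$
Taking maxima over proper $e$, put
$$\alpha:=\max_e y(e),\qquad \beta:=\max_e\big(y(e)-d+|e|\big).$$
Note that $\alpha-d\le\beta\le\alpha$.
\end{nota}

\begin{lem}\label{converse}
For proper $e$ and $f$, we have $y(f)\ge y(e)-|f\setminus e|$.
\end{lem}
\pf
First suppose that $g:=e\cap f$ is nonempty. Modulo $2W^F$, the function
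$\tau_1t_e$ equals $\prod_{i\in e}(t_i+1)$. So its coefficient at $t_g$ is a
unit. Projecting $2^{-y(e)}\tau_1t_e\in M$ to the eigenspace $Kt_g$, we get
$2^{-y(e)}t_g\in M$. Now multiply by
$2^{|f\setminus e|}t_{f\setminus e}\in\cO$.

If $e\cap f=\emptyset$, take $i\in e$ and $j\in f$. The set $\{i,j\}$ is
proper, since $d\ge3$. Two uses of the first case give
$$y(f)\ge y(\{i,j\})-(|f|-1)\ge y(e)-|f| .$$
\eop

\begin{lem}\label{contains}
Let $Y_0$ be the profile $Y_0(f):=\max\{\alpha-|f|,\beta\}$. Then
$M(Y_0)\le M$.
\end{lem}
\pf
Since $|f\setminus e|\le\min\{|f|,d-|e|\}$, \ref{converse} gives
$y(f)\ge Y_0(f)$ for proper $f$. We have $Y_0(D)=\beta$ and
$Y_0(\emptyset)=\alpha$. It remains to show that $M$ contains $2^{-\beta}t_D$
and $2^{-\alpha}t_\emptyset$.

For the first, take $e$ which attains $\beta$ and multiply $2^{-y(e)}t_e$ by
$2^{d-|e|}t_{D\setminus e}\in\cO$.

For the second, take $e$ with $y(e)=\alpha$. Let $pt_\emptyset+qt_D$ be the
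$S$-fixed component of $\tau_1t_e$. Evaluation at $0$ gives $p=t_e(1)=1$. The
function $t_e$ lies in $M(Y)$ for the profile $Y(f)=-|f\setminus e|$. By
\ref{translate}, so does $\tau_1t_e$, whence $q\in2^{d-|e|}W$. Since
$\alpha-d+|e|\le\beta$, we get $2^{-\alpha}qt_D\in2^{-\beta}Wt_D\le M$. As
$2^{-\alpha}(t_\emptyset+qt_D)\in M$, we are done.
\eop

\begin{lem}\label{short}
We have $\mu(L)\le2\cdot4^\alpha$ and $\mu(L)\le2n\cdot4^\beta$.
\end{lem}
\pf
Take $a\in F\setminus\{0,1\}$. Put $u:=\delta_1-\delta_a$ and
$u':=\chi_1-\chi_a$. These have norms $2$ and $2n$. Both vanish at $0$ and
have coordinate sum $0$, so they are orthogonal to $t_\emptyset$ and $t_D$.
For proper $e$, we have $(u,t_e)\in W$, and $(u',t_e)\in2^{d-|e|}W$ by
\ref{stick}. Hence $2^\alpha u$ and $2^\beta u'$ pair integrally with $M$, so
they lie in $L$.
\eop

\noindent{\bf Proof of \ref{main2}.\ \,}
Define $\lambda$ by $\mu(L)=2\cdot4^\lambda$. By \ref{short},
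$\alpha\ge\lambda$ and $\beta\ge\lambda-\frac d2$. Therefore
$$Y_0(f)\ge\lambda-\tfrac d2+\big(\tfrac d2-|f|\big)^+ .$$
The last term has mean $\frac12\EE s^+=\frac14\omega$. The determinant of a
basis of $L^*$ is a power of $2$, up to sign. By \ref{contains}, its
valuation is at most $-\sum_fY_0(f)$. So
$$\det(L)^{1/n}\ge4^{\EE Y_0}\ge4^{\lambda-d/2+\omega/4}
=\frac{\mu(L)}{2n}\,2^{\omega/2}.$$
This is (i).

Since $Y_0\ge\beta$, \ref{contains} also gives $2^{-\beta}\Omega\le L^*$.
Thus $\mu(L^*)\le4^{-\beta}$, and (ii) follows from \ref{short}. The last
statement combines (i) with \ref{main1} and \ref{walk}.
\eop

\noindent{\bf Proof of \ref{region}.\ \,}
Necessity follows from \ref{main2}(ii). For sufficiency, we may assume that
$\theta+\theta^*=1$ and, by passing to duals, that $\theta\ge\frac12$. For
$d\ge4$, choose $c$ as in \ref{main3} with
$c=\frac d2(\theta-\frac12)+O(1)$. By \ref{main3},
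$$2^{-5\omega/2}\,4^c\gamma(B)\le\gamma(L_c)\le4^c\gamma(B)
\quad\hbox{and}\quad\gamma(L_c)\gamma(L_c^*)\ge\frac n2 .$$
Since $4^c\gamma(B)$ has order $n^\theta$, the lattices $L_c$ have the
required properties.
\eop

\subsection{The diagonal group}

\noindent{\bf Proof of \ref{main4}.\ \,}
The group $\cal E$ contains the multiplications by the $\chi_a$, so $L$ is
closed under multiplication by $n\delta_x$. Hence
$L\cap\RR\delta_x=\ZZ c_x\delta_x$, where $c_x^2\ge\mu(L)$. Divide the
coordinate at $x$ by $c_x$, for each $x$. We get an $\cal E$-invariant
lattice between $\Omega$ and $\frac1n\Omega$ in which every $\delta_x$ is
primitive. Its dual $N$ is $\cal E$-invariant, lies between $n\Omega$ and
$\Omega$, and maps onto $\ZZ$ under each coordinate. We have
$$\det(L)=|\Omega:N|^{-2}\prod_xc_x^2\ \ge\ |\Omega:N|^{-2}\mu(L)^n .$$

The coordinates define $n$ hyperplanes in $F\otimes N$. Each contains the
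fraction $\frac1n$ of the vectors and all contain $0$, so they do not cover
the space. Thus there is $w\in W\otimes N$ whose coordinates are all units.

Let $x_i$, $i\in D$, be the coordinate functions for a basis of $F$ over
$\FF_2$, regarded as integer valued functions with values $0,1$. The products
$x_e:=\prod_{i\in e}x_i$ form a basis of $\Omega$, so the $x_ew$ form a basis
of $W^F$. The lattice $N$ is closed under multiplication by
$2x_ix_j=1-(-1)^{x_ix_j}$, where $i=j$ is allowed. Hence
$2^{\lceil|e|/2\rceil}x_ew\in W\otimes N$ for all $e$. It follows that
$$\log_2|\Omega:N|\le\sum_e\Big\lceil\frac{|e|}2\Big\rceil=\frac{n(d+1)}4 .$$
Therefore $\gamma(L)\le2^{(d+1)/2}$.
\eop

\section{Appendix: The profile of $\bw d$}

\begin{nota}\label{bwdef}
We use the classical model: $B$ is spanned by the vectors
$2^{\lceil(d-r)/2\rceil}1_U$, where $0\le r\le d$ and $1_U$ is the
characteristic function of an affine $\FF_2$-subspace $U$ of $F$ of dimension
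$r$. In this model, $R$ is the lower group and $\mu(B)=n$. The lattice $B$ is
similar to its dual and $\gamma(B)=\sqrt{n/2}$, so that $\mu(B^*)=\frac12$.
See \cite{BW,CS,NRS}.
\end{nota}

\begin{lem}
The function $Y_B(e)=\lceil(d-|e|)/2\rceil$ is a cyclic profile, and
$B=L(Y_B)$.
\end{lem}
\pf
The first statement follows from $|f|\le|e|+|f\setminus e|$.

If $U$ has dimension $r$, then $2^{d-r}1_U$ is a signed sum of functions
$\chi_a$. So $(1_U,t_e)\in2^{r-|e|}W$, by \ref{stick}. Also,
$(1_U,t_e)\in W$. Since
$$\Big\lceil\frac{d-r}2\Big\rceil+(r-|e|)^+\ge
\Big\lceil\frac{d-|e|}2\Big\rceil,$$
we get $B\le L(Y_B)$.

As $U$ ranges over the spans of the subsets of a fixed basis of $F$, the
$1_U$ form a basis of $\Omega$. Therefore
$\log_2|\Omega:B|\le\sum_eY_B(e)$. By \ref{invariant}, the right side equals
$\log_2|\Omega:L(Y_B)|$. So the two lattices are equal.
\eop

\end{document}
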